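\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[An exact criterion for nonrigidity]{An exact criterion for nonrigidity of circle homeomorphisms with several break points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h$ conjugate two class $P$-homeomorphisms $f$ and $g$ of the circle whose derivatives are absolutely continuous between break points. The defect of $h$ records the orbits on which the jumps of $f$ and $g$ disagree, and by how much. For every irrational rotation number we give a necessary and sufficient arithmetic condition for a defect to force $h$ to be singular. Adouani and Marzougui stated that, in bounded type, every nonempty defect does so. We show that this is true up to three orbits and false for four, and we find its exact range of validity. We also determine which sizes of jumps force singularity wherever the breaks lie, and we prove singularity for every rotation number and almost every position of the breaks.
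\end{abstract}
\maketitle

\section{\bf Introduction}

Write $S^1=\mathbb R/\Z$ and $R_\alpha(x)=x+\alpha$. An orientation preserving homeomorphism $f$ of $S^1$ is of \emph{class $P$} if it is $C^1$ outside finitely many \emph{break points} and $\log Df$ has bounded variation. Its \emph{jump} at $c$ is $Df_-(c)/Df_+(c)$, and $\pi_O(f)$ is the product of its jumps along an orbit $O$. It satisfies the Katznelson--Ornstein condition (KO) if $Df$ is absolutely continuous between consecutive break points.

If the rotation number $\alpha$ is irrational, then $f$ is topologically conjugate to $R_\alpha$ and ergodic for Lebesgue measure \cite[Ch.~VI, VII]{H}. So a conjugacy $h$ between two such maps is either \emph{singular} ($Dh=0$ a.e.) or absolutely continuous together with its inverse.

\begin{defn}
A \emph{triple} $(f,g,h)$ consists of two class $P$-homeomorphisms that satisfy (KO) and have the same irrational rotation number $\alpha$, and an orientation preserving homeomorphism $h$ with $h\circ f=g\circ h$. Let $H\circ f=R_\alpha\circ H$, and let $O_1,\dots,O_k$ be the $f$-orbits for which
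\[s_i=\log\pi_{h(O_i)}(g)-\log\pi_{O_i}(f)\ne0 .\]
For any choice of $\beta_i\in H(O_i)$ we say that the triple has \emph{defect} $D=(s_i,\beta_i)_{1\le i\le k}$. A \emph{defect over $\alpha$} is any family of $k\geq1$ nonzero reals $s_i$ and points $\beta_i$ on distinct $R_\alpha$-orbits.
\end{defn}

If $f$ and $g$ are not break-equivalent in the sense of \cite{AM}, then $k\ge1$ for every $h$. The case $k=0$ is the rigidity problem (see \cite{CS,BT,GGY}). For $k\ge1$ the closest earlier results are the following.

\textbullet\ Extending the one-break case \cite{DAT}, Adouani \cite{A} and Dzhalilov, Mayer and Safarov \cite{DMS} proved this theorem, which we shall use: \emph{if the products of all the jumps of $f$ and of $g$ differ, that is, if $\sum s_i\ne0$, then $h$ is singular.}

\textbullet\ For $\alpha$ of bounded type, Akhadkulov, Dzhalilov and Noorani \cite{ADN} treated maps with two breaks. The Main Theorem of Adouani and Marzougui \cite{AM} states that in bounded type $h$ is singular whenever $f$ and $g$ are not break-equivalent.

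\textbullet\ When $f=R_\alpha$ and $g$ is piecewise linear (PL), $h$ is singular if $k=2$ \cite[VI.7.7]{H}. Teplinsky \cite{T} found an absolutely continuous example with $k=4$ and $\alpha$ of unbounded type. Aliev and Dzhalilov \cite{AD} characterize absolute continuity in this PL setting when no proper subsum of the $s_i$ vanishes, and in some further cases.

\medskip
The statement of \cite{AM} needs correcting as well as extending. Call $I\subset\{1,\dots,k\}$ \emph{balanced} if $\sum_{i\in I}s_i=0$. Call $(s_i)$ \emph{separating} if $\sum s_i=0$ and, for all $i\ne j$, some balanced set contains exactly one of $i,j$.

\begin{prop}\label{p:ex}
Let $f$ be a class $P$-homeomorphism satisfying \textup{(KO)}, with any irrational rotation number, and let $(s_i)$ be separating. There is a triple $(f,g,h)$ with $h$ absolutely continuous whose defect has sizes $(s_i)$. If $f$ is PL, so is $g$.
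\end{prop}

The vector $(1,-1,-1,1)$ is separating. Taking $f=R_\alpha$ with $\alpha$ of bounded type, we get a counterexample to the Main Theorem of \cite{AM}. The last step of the proof there is a rank assertion, which amounts to saying that no nonzero vector is separating.

We turn to the criterion. Let $p_n/q_n$ be the convergents of $\alpha=[a_1,a_2,\dots]$, and put $\eta_n=q_n\alpha-p_n$ and $\theta_n=|\eta_n|$. Let $S_l$ denote Birkhoff sums over $R_\alpha$, for $l\in\Z$. Set
\[b(x)=\{x\}-\tfrac12,\qquad \varphi_D(x)=\sum_i s_i\,b(x-\beta_i),\qquad
W_n(L)=\Big\{\sum_{j=n}^{n+L}c_jq_j:\ c_j\in\Z,\ \sum|c_j|\le L\Big\}.\]

\begin{defn}
The \emph{depth} $\ell_n(x,\delta)$ is the least integer $L\ge0$ such that, for some $w\in W_n(L)$, we have $|S_{q_n}\varphi_D|>\delta$ on the whole closed arc of centre $x+w\alpha$ and radius $\theta_{n+L}$. It is $\infty$ if there is no such $L$. The defect $D$ is \emph{admissible} if $\sum s_i=0$ and there are $x\in S^1$ and $V>0$ such that
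\[\sum_n e^{-V\ell_n(x,\delta)}<\infty\qquad\text{for every }\delta>0 .\]
\end{defn}

This condition involves only the numbers $\alpha$, $s_i$ and $\beta_i$.

\medskip\noindent{\bf Main Theorem.} {\it Let $\alpha$ be any irrational number and $D$ a defect over $\alpha$.
\begin{enumerate}
\item If $D$ is not admissible, then $h$ is singular for every triple $(f,g,h)$ with defect $D$.
\item If $D$ is admissible, there is a triple with defect $D$ for which $h$ and $h^{-1}$ are absolutely continuous. One can take $f$ to be PL with two break points, and $g$ to be PL as well if $\alpha$ is of bounded type.
\end{enumerate}}
\medskip

In particular, admissibility does not depend on the choice of the $\beta_i$ in their orbits. In the range considered in \cite{AM} it takes an explicit form. Below, $\|\cdot\|$ is the distance to $\Z$.

\begin{cor}\label{c:bt}
Let $\alpha$ be of bounded type. Put
\[\eps_n=\min_{\mathcal P}\ \max\big\{\|q_n(\beta_i-\beta_j)\|+\|q_{n+1}(\beta_i-\beta_j)\|:\ i,j\text{ in the same block of }\mathcal P\big\},\]
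where $\mathcal P$ runs over the partitions of $\{1,\dots,k\}$ into balanced sets ($\eps_n=1$ if there is none). Then $h$ is singular for all triples with defect $D$ if and only if $\sum_n\eps_n^p=\infty$ for every $p>0$.
\end{cor}

\begin{cor}\label{c:two}
Let $\alpha$ be irrational, $k=2$ and $s_2=-s_1$. Then $D$ is admissible if and only if $\beta_2-\beta_1\in\Z\alpha+\sum_{m\in\M}d_m\eta_m$ for a set $\M\subset\mathbb N$ and integers $d_m=o(a_{m+1})$ such that $\sum_{m\in\M}e^{-Va_{m+1}}<\infty$ for some $V$.
\end{cor}

\begin{cor}\label{c:size}
Fix an irrational $\alpha$ and nonzero reals $s_1,\dots,s_k$. The conjugacy is singular for all triples whose defect has these sizes if and only if $\sum s_i\ne0$, or $\alpha$ is of bounded type and $(s_i)$ is not separating. In bounded type this is always so when $1\le k\le3$.
\end{cor}

\begin{cor}\label{c:ae}
Fix an irrational $\alpha$, nonzero reals $s_1,\dots,s_k$ and points $\beta_2,\dots,\beta_k$. For almost every $\beta_1$, the conjugacy is singular for all triples with defect $(s_i,\beta_i)$.
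\end{cor}

{\bf Remark.} Part (2) does not say that \emph{every} triple with an admissible defect is absolutely continuous, and that is false. For each $\alpha$ of unbounded type there are admissible defects with $k=2$. By Herman's result above, each of them is also the defect of a singular triple with $f=R_\alpha$. So the problem for two maps differs from the problem of the invariant measure.

Several tools are borrowed. Expanding the discontinuities of a step function in the $\eta_n$ and solving the truncated cohomological equations is the method of Guenais and Parreau \cite{GP}, also used in \cite{AD}. Proposition \ref{p:ex} is a construction of this kind, and the step function with jumps $1,-1,-1,1$ is studied in \cite{CM,CP}. The use of clusters of discontinuities comes from \cite{CP} and \cite{AM}. Section 3 is modelled on the Marcinkiewicz integral, and Section 4 on Peierls' argument from statistical mechanics.

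\section{\bf Notations and preliminary results}

{\bf 2.1. Continued fractions.} Put $\tau_n=q_n\theta_n$. Both $q_n$ and $\eta_n=(-1)^n\theta_n$ satisfy $y_{n+1}=a_{n+1}y_n+y_{n-1}$, and
\begin{gather*}
q_{n+1}\eta_n-q_n\eta_{n+1}=(-1)^n,\qquad \tfrac12<q_{n+1}\theta_n<1,\qquad \tfrac1{a_{n+1}+2}<\tau_n<\tfrac1{a_{n+1}},\\
q_{n+2}\ge2q_n,\qquad\theta_{n+2}\le\theta_n/2 .
\end{gather*}
Any $q_n$ consecutive points of an $R_\alpha$-orbit are $\theta_{n-1}$-separated, and every point of $S^1$ is within $\theta_{n-1}$ of one of them.

Let $G(m,j)=q_{\min(m,j)}\eta_{\max(m,j)}$, so that $G(m,j)\equiv q_mq_j\alpha\pmod 1$. Telescoping the recurrence gives
\begin{equation}\label{e:sum}
\sum_{j<m}a_{j+1}q_j\le2q_m,\qquad\sum_{j\ne m}a_{j+1}|G(m,j)|\le4\tau_m,\qquad\sum_{j}a_{j+1}|G(m,j)|\le5 .
\end{equation}
Hence, for integers $|d_j|\le a_{j+1}$,
\begin{equation}\label{e:F}
q_m\sum_jd_j\eta_j\equiv\sum_jd_jG(m,j)=(d_m+\vartheta)q_m\eta_m,\qquad|\vartheta|\le4,
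\end{equation}
where $\vartheta$ does not depend on $d_m$.

\begin{lem}\label{l:lin}
If $q_n\beta\equiv t$ and $q_{n+1}\beta\equiv t'\pmod 1$, then $\beta\equiv\kappa\alpha+\xi$, where
\[\kappa=(-1)^n(q_{n+1}t-q_nt')\in\Z,\qquad\xi=(-1)^n(\eta_nt'-\eta_{n+1}t).\]
\end{lem}
\begin{proof}
Clearly $\kappa\in\Z$. Also $\kappa\eta_n+q_n\xi=t$ and $\kappa\eta_{n+1}+q_{n+1}\xi=t'$. So $\beta-\kappa\alpha-\xi$ becomes an integer when multiplied by either of the coprime numbers $q_n$, $q_{n+1}$.
\end{proof}

{\bf 2.2. Conformal measures.} Let $\varphi$ have bounded variation and zero mean. The Denjoy--Koksma inequality \cite[VI.3]{H} gives $|S_{\pm q_n}\varphi|\le\Var\varphi$. A probability measure $\nu$ is \emph{$\varphi$-conformal} if
\begin{equation}\label{e:conf}
\nu(A+l\alpha)=\int_Ae^{S_l\varphi}\,d\nu\qquad(l\in\Z,\ A\text{ Borel}).
\end{equation}
The next lemma is standard (compare \cite{DY}).

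\begin{lem}\label{l:conf}
A $\varphi$-conformal measure exists. Every such measure is nonatomic and has full support.
\end{lem}
\begin{proof}
Let $w_n=\sum_{0\le l<q_n}e^{-S_l\varphi}$. Then $\int w_n\ge q_n$ by Jensen's inequality, and $w_n\circ R_\alpha-e^\varphi w_n=e^\varphi(e^{-S_{q_n}\varphi}-1)$ is uniformly bounded. So, for each $l$, the probability measures $\nu_n$ proportional to $w_n\,dx$ satisfy \eqref{e:conf} up to an error tending to $0$ uniformly in $A$.

A short enough arc $J$ has disjoint translates $J+\eta_1,\dots,J+\eta_r$, whence $\limsup\nu_n(J)\le e^{\Var\varphi}/r$. Thus any weak limit is nonatomic, and so satisfies \eqref{e:conf}. The same translates show that no conformal measure has an atom. The support is invariant, hence full.
\end{proof}

For a triple, put $H_f=H$ and $H_g=H\circ h^{-1}$. Let $\varphi_f=\log Df_+\circ H_f^{-1}$, which has zero mean, and let $\nu_f$ be the image of Lebesgue measure under $H_f$. Define $\varphi_g$ and $\nu_g$ likewise. These measures are conformal for $\varphi_f$ and $\varphi_g$, and ergodic. They are mutually singular if $h$ is singular, and equivalent otherwise. Condition (KO) says that the nonatomic part of $d\varphi_f$ is absolutely continuous with respect to $\nu_f$.

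Conversely, let $\varphi$ have finitely many discontinuities and let $\nu$ be $\varphi$-conformal. Conjugating $R_\alpha$ by $x\mapsto\nu([0,x])$ gives a class $P$-homeomorphism $f$ with $\varphi_f=\varphi$ and $\nu_f=\nu$. It is PL if $\varphi$ is a step function.

\begin{lem}\label{l:KO}
If $\Phi$ has zero mean and $d\Phi\ll\nu_f$, then $S_{q_n}\Phi\to0$ uniformly.
\end{lem}
\begin{proof}
A function in $L^\infty(\nu_f)$ that annihilates all the measures $\sigma-(R_\alpha)_*\sigma$ with $\sigma\ll\nu_f$ is invariant, hence constant. By the Hahn--Banach theorem, these measures approximate $d\Phi$ in total variation. Each of them is the derivative of $\Phi'=v-v\circ R_\alpha^{-1}$, where $v$ is continuous and $dv=\sigma-\sigma(S^1)dx$. Now $S_{q_n}\Phi'\to0$ uniformly, and $|S_{q_n}(\Phi-\Phi')|\le\Var(\Phi-\Phi')$.
\end{proof}

{\bf 2.3. Sums of the sawtooth function.} We have $\Var b=2$, and
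\begin{equation}\label{e:cob}
b(x+l\alpha)-b(x)=S_lb(x+\alpha)-S_lb(x)\qquad(l\in\Z).
\end{equation}

\begin{lem}\label{l:saw}
\textup{(i)} If $\|q_nx\|>\tau_n$, then $S_{q_n}b(x)=b(q_nx)+(q_n-1)\eta_n/2$.

\textup{(ii)} Let $z=y-\kappa\alpha+\xi$ with $\kappa\in\Z$. Suppose that $\|x-y+l\alpha\|>|\xi|$ for $0\le l<q_n$, and that $\|x-y+l\alpha\|>\theta_n+|\xi|$ for $|l|\le|\kappa|$. Then
\[S_{q_n}b(x-y)-S_{q_n}b(x-z)=q_n\xi-\kappa\eta_n .\]

\textup{(iii)} If $\sum s_i=0$, the values of the step function $S_{q_n}\varphi_D$ lie in $\sum_is_i\{q_n(\beta_k-\beta_i)\}+F$, where $F=\{\sum s_il_i:\ l_i\in\Z,\ |l_i|\le5\}$.
\end{lem}
\begin{proof}
(i) For $0\le l<q_n$ we have $b(x+l\alpha)=b(x+lp_n/q_n)+l\eta_n/q_n$. Sum over $l$.

(ii) Put $x'=x-y-\xi$. The first hypothesis gives $S_{q_n}b(x-y)-S_{q_n}b(x')=q_n\xi$. The second gives $S_{q_n}b(x'+\kappa\alpha)-S_{q_n}b(x')=S_\kappa b(x'+\eta_n)-S_\kappa b(x')=\kappa\eta_n$.

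(iii) The number $S_{q_n}b(x-\beta_i)-S_{q_n}b(x-\beta_k)$ has modulus at most $4$ and is congruent to $q_n(\beta_k-\beta_i)$ modulo $1$.
\end{proof}

Fix $\delta_0>0$ such that distinct elements of $F$ are more than $2\delta_0$ apart. Then $S_{q_n}\varphi_D$ takes at most one value in $[-\delta_0,\delta_0]$. Call it $e_n$, and put $e_n=0$ if there is none. If $D$ is admissible, then $\ell_n(x,\delta)>0$ for each $\delta$ and all large $n$. In that case \emph{the value $e_n$ is attained for large $n$, and $e_n\to0$.}

\section{\bf Control of the depths}

\begin{prop}\label{p:nec}
Let $(f,g,h)$ have defect $D$, with $\sum s_i=0$ and $h$ not singular. Put $V_0=\Var\log Df$. For $\nu_f$-almost every $x$ and every $\delta>0$,
\[\sum_ne^{-(V_0+3)\ell_n(x,\delta)}<\infty .\]
\end{prop}
\begin{proof}
Write $\nu=\nu_f$. Since $\nu_g$ is equivalent to $\nu$, the function $\varphi_g-\varphi_f$ is the coboundary of $\log(d\nu_g/d\nu)$. The jumps of $\varphi_g-\varphi_f-\varphi_D$ add up to zero on each orbit, so by \eqref{e:cob} they can be removed by subtracting a step function that is a coboundary. By (KO) we obtain
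\[\varphi_D+\Phi=u\circ R_\alpha-u\quad\nu\text{-a.e.},\]
where $u$ is measurable, $\Phi$ has zero mean and $d\Phi\ll\nu$.

By the theorems of Lusin, Lebesgue and Egorov, there are sets $E'\subset E$ with the following properties: $\nu(E')$ is as close to $1$ as we wish; $u$ is uniformly continuous on $E$; and every short enough arc $J$ meeting $E'$ satisfies $\nu(J\setminus E)\le\frac13e^{-2V_0}\nu(J)$.

Fix $\delta$ and let $n$ be large, say $n\ge n_0$. By Lemma \ref{l:KO}, $|S_{q_n}\varphi_D(y)|<\delta$ for almost every $y$ such that $y$ and $y+\eta_n$ are both in $E$. Let $J$ be an arc of length at most $2\theta_n$ on which $|S_{q_n}\varphi_D|>\delta$. Then
\[\nu(J)\le\nu(J\setminus E)+e^{V_0}\nu((J+\eta_n)\setminus E).\]
If both $J$ and $J+\eta_n$ met $E'$, the right side would be at most $\frac23\nu(J)$. So one of the two arcs misses $E'$.

It follows that if $x\in E'$ and $\ell_n(x,\delta)=L$, then for some $w\in W_n(L)\cup(W_n(L)+q_n)$ the point $x+w\alpha$ lies in
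\[Z_{n,L}=\{y:\ \theta_{n+L}\le\operatorname{dist}(y,E')\le(L+1)\theta_n\}.\]
There are at most $4\cdot8^L$ such integers $w$, and $|S_w\varphi_f|\le(L+1)V_0$ for each of them. If $n'\ge n+3L+2$, then $(L+1)\theta_{n'}<\theta_{n+L}$. So each point lies in $Z_{n,L}$ for at most $3L+2$ values of $n$. Therefore
\[\sum_{n\ge n_0}\nu\{x\in E':\ell_n(x,\delta)=L\}\le4\cdot8^L(3L+2)e^{(L+1)V_0}.\]
Multiply by $e^{-(V_0+3)L}$ and sum over $L$. Since $e^3>8$, the series in the statement converges almost everywhere on $E'$. It suffices to do this for $\delta=1,\frac12,\frac13,\dots$, because $\ell_n$ is nondecreasing in $\delta$.
\end{proof}

\section{\bf A map whose measure avoids the defect}

In Sections 4 and 5, $D$ is admissible, $x_*$ and $V$ are a point and a constant that witness this, and $\ell_n=\ell_n(x_*,\delta_0)$.

We expand each $x\in S^1$ around $x_*$. Let $\xi_0\in[-\frac12,\frac12)$ represent $x-x_*$. Let $c_j=c_j(x)$ be the integer nearest to $\xi_j/\eta_j$ (the larger one in case of a tie), and put $\xi_{j+1}=\xi_j-c_j\eta_j$. Then
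\[|\xi_{j+1}|\le\theta_j/2,\qquad|c_j|\le(a_{j+1}+1)/2\le a_{j+1}.\]
Put $K_n=\sum_{j<n}c_jq_j$ and $x_n=x_*+\xi_n=x-K_n\alpha$. By \eqref{e:sum}, $|K_n|\le2q_n$. Finally, define the boxes
\[B_i(T,\omega)=\{\beta_i+l\alpha+\xi:\ l\in\Z,\ |l|\le T,\ |\xi|\le\omega\}.\]

Fix $k_0=12(k+1)$, $\eps=1/(1000k)$, and a multiple $M\ge12k_0$ of $4$ that is large in terms of $k$. Call an index $j\ge M$ \emph{large} if $a_{j+1}\ge M$, and \emph{small} otherwise. We \emph{select} all large indices, together with a maximal set of small indices each at distance at least $M$ from every other selected index. Every $j\ge M$ is then at distance less than $M$ from a selected index.

\begin{prop}\label{p:psi}
There are $c>0$ and a function $\psi=b(\cdot-y)-b(\cdot-z)$ with the following properties.
\begin{enumerate}
\item For each selected $j$ and each $i$ there is a sign such that $S_{\pm q_j}\psi\ge c$ on $B_i(\eps q_j,\eps\theta_j)$.
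\item Let $j$ be large and $q_j(x-x_*)\equiv X$, with $(k_0+3)\tau_j\le|X|\le\frac12-(k_0+3)\tau_j$. Then $S_{\pm q_j}\psi(x)\ge\frac13$, the sign being the one for which $\pm\eta_jX<0$.
\end{enumerate}
\end{prop}
\begin{proof}
We confine $y$ and $z$ to nested closed arcs, treating the selected indices in increasing order. After index $j$ the two arcs have length $4\theta_j$ if $j$ is large, and $\eps\theta_j$ if $j$ is small.

{\bf Case 1: $j$ is large.} Each of $[0,k_0\tau_j]$ and $[\frac12,\frac12+k_0\tau_j]$ splits into $k+1$ arcs of length $12\tau_j$, one of which has none of the points $q_j(\beta_i-x_*)$ in its interior. Let $A$ and $A'$ be the middle thirds of these two arcs. Put $Y=q_j(y-x_*)$ and $Z=q_j(z-x_*)$. We require $(Y,Z)\in A\times A'$ if $j$ is even, and $(Z,Y)\in A\times A'$ if $j$ is odd. This can be done on subarcs of length $4\theta_j$, since the previous arcs have length at least $4\theta_{j-1}\ge1/q_j+4\theta_j$.

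The arc from $Y$ to $Z$ has length $\lambda\in[\frac13,\frac23]$. Let $X=q_j(x-x_*)$ be more than $\tau_j$ away from $Y$ and $Z$. By Lemma \ref{l:saw}(i), $S_{q_j}\psi(x)$ equals $\lambda-1$ if $X$ is in this arc, and $\lambda$ otherwise. A step $x\mapsto x\pm q_j\alpha$ changes $X$ by $\pm(-1)^j\tau_j$, and $S_{-q_j}\psi(x)=-S_{q_j}\psi(x-q_j\alpha)$.

Hence $S_{\pm q_j}\psi(x)\ge\frac13$ for the step that moves $X$ towards whichever of $Y,Z$ lies in $A$, provided $X$ is more than $2\tau_j$ away from both. This gives (2). It also gives (1), because on the box $X$ is within $2\eps\tau_j$ of $q_j(\beta_i-x_*)$.

{\bf Case 2: $j$ is small.} Put $m=j-M/2$. As $M$ is large, $q_m\le\eps q_j/2$, and the previous arcs have length at least $\eps\theta_{j-M}\ge4\theta_{m-1}$. Let $y'$ and $z'$ be their midpoints. Choose $0\le\kappa<q_m$ with $\|y'-\kappa\alpha-z'\|\le\theta_{m-1}$. We want $y_0$ within $\theta_{m-1}/2$ of $y'$ such that, for all $i$,
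\[\|y_0-\beta_i-l\alpha\|>5\eps\theta_j\quad(|l|\le2q_j),\qquad
\|y_0-\beta_i-l\alpha\|>2\theta_j\quad(|l|\le2\eps q_j).\]
An arc of length $2\theta_{m-1}$ contains at most $6N/q_m\le12N\theta_{m-1}$ out of any $N\ge q_m$ consecutive points of an orbit. So the excluded values of $y_0$ have measure at most
\[12k\theta_{m-1}(5q_j\cdot10\eps\theta_j+5\eps q_j\cdot4\theta_j)<\theta_{m-1},\]
and $y_0$ exists.

The new arcs are $[y_0,y_0+\eps\theta_j]$ for $y$, and its translate by $-\kappa\alpha+2\eps\theta_j$ for $z$. They lie in the previous arcs, and $z=y-\kappa\alpha+\xi$ with $\eps\theta_j\le\xi\le3\eps\theta_j$. By the choice of $y_0$, Lemma \ref{l:saw}(ii) applies on every box $B_i(\eps q_j,\eps\theta_j)$. There
\[S_{q_j}\psi=q_j\xi-\kappa\eta_j\ge\frac{\eps\tau_j}2\ge\frac{\eps}{2(M+2)}=:c.\qedhere\]
\end{proof}

Put $v_0=2+\sum|s_i|$. For $t>0$, let $\mathcal C_t$ be the set of measures that are $(t\psi+\chi)$-conformal for some $\chi$ of zero mean with $\Var\chi\le v_0$.

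\begin{prop}\label{p:pei}
If $t$ is large enough, then for all $\nu\in\mathcal C_t$, $n\ge M$ and $N\ge0$:
\begin{enumerate}
\item $\nu\{x:\sum_{j=n}^{n+N}|c_j(x)|\ge L\}\le e^{-tL/5}$ whenever $L\ge12M(N+1)$;
\item $\nu\big(B_i(4q_{n+1},2\theta_{n+N})\big)\le\exp\big(-(ct-v_0)(\frac N{3M}-2)\big)$ for every $i$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{e:conf}, if $S_w(t\psi+\chi)\ge T$ on a set $A$ for a single integer $w$, then $\nu(A)\le e^{-T}$.

(1) Let $A$ be the set of points with given digits $c_n,\dots,c_{n+N}$, and let $Q=\sum|c_j|\ge L$. Let $w=-\sum c_jq_j$, the sum being over the large $j\in[n,n+N]$. Pass from $x\in A$ to $x+w\alpha$ by steps $\pm q_j\alpha$, one index after another.

By \eqref{e:F}, during the $|c_j|$ steps of index $j$ the coordinate $X$ of Proposition \ref{p:psi}(2) takes the values $(d+\vartheta)q_j\eta_j$, where $d$ moves from $c_j$ towards $0$. Here $|X|\le\frac12+5\tau_j$. So all but at most $4k_0$ of these steps contribute at least $\frac13$ to $S_w\psi$. The others contribute at least $-2$. Index $j$ therefore contributes at least $|c_j|/3-M$. The same bound holds for small $j$, where the contribution is $0$ and $|c_j|\le M$.

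Thus $S_w\psi\ge Q/3-M(N+1)\ge Q/4$, while $S_w\chi\ge-v_0Q$. At most $8^Q$ strings of digits have a given $Q$. Finally, $\sum_{Q\ge L}8^Qe^{-(t/4-v_0)Q}\le e^{-tL/5}$ for large $t$.

(2) For $1\le r\le\lfloor N/3M\rfloor-1$, choose a selected index $j_r$ with $|j_r-n-3Mr|<M$. Starting from a point of the box, make the steps $\pm q_{j_1}\alpha,\pm q_{j_2}\alpha,\dots$ in this order, with the signs of Proposition \ref{p:psi}(1). Before step $r$ the point lies in
\[B_i(6q_{j_r-M},2\theta_{j_r+M})\subset B_i(\eps q_{j_r},\eps\theta_{j_r}).\]
So each step adds at least $ct-v_0$ to the Birkhoff sum of $t\psi+\chi$.
\end{proof}

\begin{prop}\label{p:D}
If $t$ is large enough and $\nu\in\mathcal C_t$, then for $\nu$-almost every $x$,
\[\sup_n\Big|S_{K_n}\varphi_D(x_n)-\sum_{j<n}c_je_j\Big|<\infty .\]
\end{prop}
\begin{proof}
Put $L_n=\min(n,\ell_n-1)$ and $N_n=\lfloor L_n/12M\rfloor-1$, so that $\sum e^{-VL_n}<\infty$. Take $t$ large. By Proposition \ref{p:pei} and the Borel--Cantelli lemma, for almost every $x$ and all large $n$,
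\[\sum_{j=n}^{n+N_n}|c_j|<L_n\qquad\text{and}\qquad x\notin\bigcup_iB_i(4q_{n+1},2\theta_{n+N_n}).\]

For such $x$ and $n$, let $p=x_{n+1}+d\eta_n$ with $|d|\le|c_n|$. Then $p$ is within $\theta_{n+N_n}/2$ of $x_*+w\alpha$, where
\[w=dq_n+\sum_{j=n+1}^{n+N_n}c_jq_j\in W_n(L_n).\]
As $L_n<\ell_n$, the function $S_{q_n}\varphi_D$ takes the value $e_n$ within $\theta_{n+L_n}$ of $x_*+w\alpha$.

Suppose that $S_{q_n}\varphi_D(p)\ne e_n$. Then a discontinuity $\beta_i-l\alpha$, with $0\le l<q_n$, lies within $2\theta_{n+N_n}$ of $p$. Since $x=p+(K_{n+1}-dq_n)\alpha$, this puts $x$ in one of the excluded boxes. Hence $S_{q_n}\varphi_D(p)=e_n$ for all these $p$, and $S_{c_nq_n}\varphi_D(x_{n+1})=c_ne_n$. To conclude, note that $S_{K_n}\varphi_D(x_n)=\sum_{j<n}S_{c_jq_j}\varphi_D(x_{j+1})$.
\end{proof}

\section{\bf Correction of the derivative}

The series $\sum c_je_j$ may diverge. We cancel it by a continuous function, using the freedom that (KO) allows. Put $r_m=e_{m+1}-a_{m+1}e_m-e_{m-1}$. Since $e_n\to0$, we have $r_m=o(a_{m+1})$.

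\begin{lem}\label{l:sp}
$\sum_{m:\,r_m\ne0}e^{-Va_{m+1}}<\infty$.
\end{lem}
\begin{proof}
Let $m$ be large with $r_m\ne0$, and write $a=a_{m+1}$. Consider the identity
\[S_{q_{m+1}}\varphi_D(p)=\sum_{d=0}^{a-1}S_{q_m}\varphi_D(p+d\eta_m)+S_{q_{m-1}}\varphi_D(p+a\eta_m).\]
All its terms are continuous in $p$ outside the points $\beta_i-l\alpha$ with $0\le l<q_{m+1}$. An arc of length less than $\theta_m$ contains at most $k$ of these points.

Choose $C_1=C_1(k)$ such that $(3k+2)\theta_j<\theta_m$ for $j=m+C_1$. Among the $k+1$ disjoint arcs of centre $x_*+3r\eta_j$ and radius $\theta_j$, $0\le r\le k$, there is one on which every term is constant. Since $r_m\ne0$, one of these constants has modulus greater than $\delta_0$. Hence
\[\min(\ell_{m-1},\ell_m,\ell_{m+1})\le a_{m+1}+3k+C_1+1,\]
and the lemma follows from admissibility.
\end{proof}

In particular $a_{m+1}\to\infty$ along the indices with $r_m\neq0$. Let $\M=\{m\ge m_0:r_m\ne0\}$, with $m_0$ so large that $a_{m+1}\ge240M$ and $|r_m|<\lfloor a_{m+1}/20\rfloor$ on $\M$. In bounded type we can take $\M=\emptyset$.

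Put $\rho_m=(-1)^mr_m$. The expression $G(m,j+1)-a_{j+1}G(m,j)-G(m,j-1)$ equals $(-1)^{m-1}$ for $j=m$, and $0$ otherwise. So the sequence $e_j+\sum_{\M}\rho_mG(m,j)$ eventually satisfies the recurrence of $q_j$ and $\eta_j$. It is bounded by \eqref{e:sum}. Hence, for some constant $C$,
\begin{equation}\label{e:green}
e_j+\sum_{m\in\M}\rho_mG(m,j)=C\eta_j\qquad(j\ge m_0).
\end{equation}

The next lemma holds for any point $x_*$ and any set $\M$ on which $a_{m+1}\ge1000$. Put
\[y_*=x_*+\sum_{m\in\M}\lfloor a_{m+1}/2\rfloor\eta_m .\]

\begin{lem}\label{l:aff}
Let $(d_m)_{m\in\M}$ be integers, almost all zero, with $|d_m|\le a_{m+1}/20$. Suppose that $q_m\|y-y_*\|\le\frac1{100}$ whenever $d_m\ne0$. Then
\[b\Big(x-y+\sum_md_m\eta_m\Big)-b(x-y)=\sum_m\big(v_m(x+\alpha)-v_m(x)\big),\]
where $v_m(x)=S_{d_mq_m}b(x-y+\sum_{j<m}d_j\eta_j)$ and $|v_m|\le2|d_m|$. Moreover, if $q_m(x-x_*)\equiv X$ with $|X|\le\frac1{10}$, then $v_m(x)=d_mX+C_m$, with $C_m$ independent of $x$.
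\end{lem}
\begin{proof}
The identity follows from \eqref{e:cob}, and the bound from the Denjoy--Koksma inequality. By \eqref{e:F}, $\|q_m(y_*-x_*)-\frac12\|\le6\tau_m$. Up to the sign of $d_m$, the number $v_m(x)$ is a sum of $|d_m|$ terms $S_{q_m}b(x')$. In each of them $q_mx'\equiv\frac12+X+\zeta$, where $\zeta$ does not depend on $x$ and $|\zeta|\le8\tau_m+\frac1{100}+\frac1{20}<\frac1{10}$. Now apply Lemma \ref{l:saw}(i).
\end{proof}

\begin{prop}\label{p:Phi}
Let $\nu_0$ be a conformal measure. There is a continuous $\Phi$ of zero mean, with $\Var\Phi\le2$ and $d\Phi\ll\nu_0$, such that
\[\sup_n\Big|S_{K_n}\Phi(x_n)+\sum_{j<n}c_je_j\Big|<\infty\]
for every $x$ that satisfies $|c_m|\le a_{m+1}/20$ for all but finitely many $m\in\M$. If $\M=\emptyset$, then $\Phi=0$.
\end{prop}
\begin{proof}
By binary expansion, write $\rho_m=\sum_{r\ge1}2^{-r}d_{m,r}$, where each $d_{m,r}$ is $0$ or $\operatorname{sgn}(\rho_m)\lfloor a_{m+1}/20\rfloor$. Since $\rho_m=o(a_{m+1})$, for each $r$ only finitely many $d_{m,r}$ are nonzero.

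Let $\Phi_r$ be the average over $y$ of the function in Lemma \ref{l:aff} with $d_m=d_{m,r}$. The average is taken with respect to $\nu_0$, on an arc around $y_*$ short enough for the lemma to apply. Then $d\Phi_r$ is the difference of two probability measures that are absolutely continuous with respect to $\nu_0$. Put $\Phi=\sum2^{-r}\Phi_r$, and let $v_{m,r}$ be the averages of the functions $v_m$. We have
\[S_{K_n}\Phi(x_n)=\sum_r\sum_{m\in\M}2^{-r}\big(v_{m,r}(x)-v_{m,r}(x_n)\big).\]

Suppose that $|c_m|\le a_{m+1}/20$. By \eqref{e:sum} and \eqref{e:F}, the last assertion of Lemma \ref{l:aff} applies to $x$ with $X=\sum_jc_jG(m,j)$, and to $x_n$ with $X=\sum_{j\ge n}c_jG(m,j)$. So the terms of index $m$ add up to $\rho_m\sum_{j<n}c_jG(m,j)$. For the finitely many other $m$, both this expression and the true contribution are at most $5|\rho_m|$ in modulus. The double series converges absolutely by \eqref{e:sum}. Therefore
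\[S_{K_n}\Phi(x_n)=\sum_{j<n}c_j\sum_{m\in\M}\rho_mG(m,j)+O(1),\]
uniformly in $n$. We conclude by \eqref{e:green}, since $\sum|c_j\eta_j|<\infty$.
\end{proof}

\section{\bf Proof of Main Theorem}

(1) Suppose that $h$ is not singular. Then $\sum s_i=0$ by the theorem of \cite{A,DMS} quoted in the introduction, and $D$ is admissible by Proposition \ref{p:nec}.

(2) Take $t$ large. Let $\nu_f$ be conformal for $\varphi_f=t\psi$. The corresponding map $f$ is PL with two break points. Take $\Phi$ from Proposition \ref{p:Phi} with $\nu_0=\nu_f$. Let $\nu_g$ be conformal for $\varphi_g=t\psi+\varphi_D+\Phi$, and let $g$ be the corresponding map. Both measures belong to $\mathcal C_t$.

Apply Proposition \ref{p:pei}(1) with $N=0$, together with Lemma \ref{l:sp}. For either measure, almost every $x$ satisfies $|c_m|\le a_{m+1}/20$ for all but finitely many $m\in\M$. By Propositions \ref{p:D} and \ref{p:Phi}, the sequence
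\[u_n(x)=S_{K_n}(\varphi_g-\varphi_f)(x_n)\]
is bounded for $\nu_f$-almost every $x$, and also for $\nu_g$-almost every $x$.

Let $I_n=[x_*-\theta_{n-1},x_*+\theta_{n-1}]$ and $J_n(x)=I_n+K_n\alpha$, an arc that contains $x$. Any $2q_n$ consecutive iterates of $I_n$ cover each point at most six times. So the oscillations of $S_{K_n}\varphi_f$ and $S_{K_n}\varphi_g$ on $I_n$ are uniformly bounded. By \eqref{e:conf},
\[\log\frac{\nu_g(J_n(x))}{\nu_f(J_n(x))}=\log\frac{\nu_g(I_n)}{\nu_f(I_n)}+u_n(x)+O(1).\]
Suppose that $\nu_f\perp\nu_g$. The left side then tends to $-\infty$ for $\nu_f$-almost every $x$, and to $+\infty$ for $\nu_g$-almost every $x$. This is impossible, because the first term on the right does not depend on $x$.

By ergodicity, $\nu_f$ and $\nu_g$ are equivalent. So $h=H_g^{-1}\circ H_f$ and its inverse are absolutely continuous. Also $d\Phi\ll\nu_g$, so $g$ satisfies (KO). The triple has defect $D$. In bounded type $\Phi=0$, and $g$ is PL. \qed

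\medskip
\emph{Proof of Proposition \ref{p:ex}.} Let $(I_r)_{r\ge1}$ list every balanced set infinitely often. We choose indices $n_1<n_2<\cdots$ inductively. Put
\[\beta_i^r=\sum_{r'\le r,\ i\in I_{r'}}\eta_{n_{r'}},\qquad\varphi_r=\sum_is_ib(\cdot-\beta_i^r),\]
so that $\varphi_0=0$. The set $I_r$ is balanced and $\beta_i^{r-1}\in\Z\alpha$. So by \eqref{e:cob} we can write $\sum_{i\in I_r}s_ib(\cdot-\beta_i^{r-1})=w_r\circ R_\alpha-w_r$, where $w_r$ is bounded, piecewise continuous and independent of $n_r$. Then
\[\varphi_r-\varphi_{r-1}=u_r\circ R_\alpha-u_r,\qquad u_r=w_r(\cdot-\eta_{n_r})-w_r .\]
As $n_r\to\infty$, the function $u_r$ tends to $0$ boundedly and $\nu_f$-almost everywhere. With $U_r=u_1+\dots+u_r$, we can therefore arrange that
\[\int\big(|u_r|+|e^{U_r}-e^{U_{r-1}}|\big)\,d\nu_f\le2^{-r}.\]

Enumerate $\Z\alpha$. Whenever $I_r$ contains exactly one of $i,j$, choose $n_r$ so that $\beta_i^r-\beta_j^r$ also avoids the first $r$ points of the enumeration, and take the later indices so large that the limit avoids them too. The limits $\beta_i$ then lie on distinct orbits.

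Now $U=\lim U_r$ exists almost everywhere, $e^U\in L^1(\nu_f)$, and $\varphi_D=U\circ R_\alpha-U$. After normalization, $e^U\nu_f$ is $(\varphi_f+\varphi_D)$-conformal and equivalent to $\nu_f$. It defines the required map $g$. \qed

\medskip
\emph{Proof of Corollary \ref{c:bt}.} We may assume that $\sum s_i=0$. We show that $D$ is admissible if and only if $\sum\eps_n^p<\infty$ for some $p$. The constants depend only on $\alpha$ and $D$, and the ratios $q_{n+1}/q_n$ and $\theta_n/\theta_{n+1}$ are bounded.

{\bf Step 1.} Let $D$ be admissible. By the nearest-integer expansion of Section 4, any $p$ with $\|p-x_*\|\le2\theta_{n-5}$ is within $\theta_{n+2L+2}/2$ of $x_*+w\alpha$ for some $w\in W_n(CL)$. So:
\begin{quote}
$(*)$ if $\ell_n>CL$, every such $p$ is within $\theta_{n+2L}$ of a point where $S_{q_n}\varphi_D=e_n$.
\end{quote}
Let $L$ and $m$ be large, and suppose that $\ell_{m+14(r+1)}>CL$ for $0\le r\le k^2$. Write $i\sim_rj$ if $\beta_i-\beta_j=\kappa\alpha+\xi$ with $|\kappa|\le q_{m+14r}$ and $|\xi|\le4^r\theta_{m+2L}$. These relations increase with $r$, and $i\sim_rj\sim_rj'$ implies $i\sim_{r+1}j'$. So for some $r\le k^2$ the relation $\sim_r$ coincides with $\sim_{r+1}$ and is an equivalence relation.

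Put $n'=m+14(r+1)$ and $\omega=4^r\theta_{m+2L}$. Let $I$ be the class of $i$. Choose $l\in[q_{n'}/3,2q_{n'}/3]$ such that $p=\beta_i-l\alpha$ is within $\theta_{n'-5}$ of $x_*$. Consider the discontinuities $\beta_j-l'\alpha$, $0\le l'<q_{n'}$, that lie within $4\omega$ of $p$. There is exactly one for each $j\in I$, it lies within $\omega$ of $p$, and there is none for $j\notin I$. So $S_{q_{n'}}\varphi_D$ is constant on $(p-4\omega,p-\omega)$ and on $(p+\omega,p+4\omega)$, and the two values differ by $\sum_Is_j$. Both values equal $e_{n'}$ by $(*)$. Thus every class is balanced.

For $n=m+L$ this gives $\eps_n\le C(q_m\theta_n+q_n\theta_{m+2L})\le C'2^{-L/2}$. By admissibility, only $O(e^{VCL})$ indices have depth at most $CL$. Hence only $O(e^{VCL})$ indices $n$ satisfy $\eps_n>C'2^{-L/2}$, and $\sum\eps_n^p<\infty$ for large $p$.

{\bf Step 2.} Let $\sum\eps_n^p<\infty$. Replacing $\eps_n$ by $\max(\eps_n,1/q_n)$ preserves this. Choose $x$ such that $\|x-\beta_i-l\alpha\|\ge c/(|l|+1)$ for all $i$ and $l$. To find it, fix a large integer $T$ and take nested arcs $A_r$ of length $\theta_{rT}/3$, with $A_{r+1}$ at distance at least $\theta_{(r+1)T}$ from all $\beta_i+l\alpha$, $|l|<q_{rT}/2$. This is possible because at most $k$ of these points are within $\theta_{rT}/3$ of $A_r$.

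By Lemma \ref{l:lin}, two points in the same block of an optimal partition differ by $\kappa\alpha+\xi$, with $|\kappa|\le C\eps_nq_n$ and $|\xi|\le C\eps_n\theta_n$. By Lemma \ref{l:saw}(ii), for large $n$ we have $|S_{q_n}\varphi_D|\le C\eps_n<\delta$ outside two sets:
\begin{itemize}
\item the $C\eps_n\theta_n$-neighbourhood of the points $\beta_i-l\alpha$, $0\le l<q_n$, whose components have length $O(\eps_n\theta_n)$;
\item the $2\theta_n$-neighbourhood of the points $\beta_i+l\alpha$, $|l|\le C\eps_nq_n$, which is at distance at least $c'\theta_n/\eps_n$ from $x$.
\end{itemize}
So $\ell_n(x,\delta)=L$ implies $\theta_{n+L}=O(\eps_n\theta_n)$ or $L+1\ge c'/\eps_n$. In both cases $L\ge c''\log(1/\eps_n)-C$. Hence $D$ is admissible. \qed

\medskip
The next two corollaries rest on a lemma.

\begin{lem}\label{l:dig}
Let $D$ be a defect with $\sum s_i=0$. Suppose that $\beta_i\in\beta+\Z\alpha+\sum_{m\in\M}d_{i,m}\eta_m$ for all $i$, where the $d_{i,m}=o(a_{m+1})$ are integers and $\sum_{\M}e^{-Va_{m+1}}<\infty$. Then $D$ is admissible.
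\end{lem}
\begin{proof}
The set $\M$ is infinite, as the orbits are distinct. After moving the $\beta_i$ along their orbits, we may assume that $\beta_i=\beta+\sum_{\M}d_{i,m}\eta_m$, with $a_{m+1}\ge1000$ and $|d_{i,m}|\le a_{m+1}/20$ on $\M$. Choose $x_*$ so that $y_*=\beta$. By \eqref{e:F}, $q_m(x_*-\beta_i)\to\frac12$ along $\M$. So $x_*$ is on the orbit of no $\beta_i$.

Let $w\in W_n(L)$ and $p=x_*+w\alpha$. Suppose that $(L+1)|G(m,j)|\le\frac1{10}$ for all $m\in\M$ and $n\le j\le n+L$. Apply Lemma \ref{l:aff} at $p$ and $p+\eta_n$ to the truncations of $(-d_{i,m})_m$, and pass to the limit. This gives
\[S_{q_n}\varphi_D(p)=-\sum_is_i\sum_md_{i,m}G(m,n),\]
which tends to $0$ as $n\to\infty$ by \eqref{e:sum}.

So if $n$ is large and $\ell_n(x_*,\delta)=L$, the supposition fails for some $m$ and $j$. Since $|G(m,j)|\le2^{-\lfloor|m-j|/2\rfloor}/a_{m+1}$, we get $a_{m+1}+|m-n|\le C(L+1)$ with $C$ absolute. As $\sum_{m\in\M}\sum_ne^{-V(a_{m+1}+|m-n|)}<\infty$, the defect is admissible with the constant $CV$.
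\end{proof}

\emph{Proof of Corollary \ref{c:two}.} Sufficiency is Lemma \ref{l:dig}. Conversely, let $D$ be admissible, and take $\M$ and $\rho_m$ from Section 5. By Lemma \ref{l:saw}(iii), $e_n/s_1\equiv q_n(\beta_2-\beta_1)\pmod 1$ for large $n$. So the numbers $d_m=-\rho_m/s_1$ are integers if $m_0$ is large, and $d_m=o(a_{m+1})$. By \eqref{e:green}, the point $\beta'=\beta_2-\beta_1-\sum d_m\eta_m$ satisfies $q_n\beta'\equiv C\eta_n/s_1$ for large $n$. Lemma \ref{l:lin} then gives $\beta'\in\Z\alpha$. The convergence of the series is Lemma \ref{l:sp}. \qed

\medskip
\emph{Proof of Corollary \ref{c:size}.} We may assume that $\sum s_i=0$.

Let $\alpha$ be of unbounded type. Choose an infinite set $\M_0$ with $\sum_{\M_0}e^{-a_{m+1}}<\infty$ and no two elements adjacent. The sums $\gamma=\sum_{\M}\eta_m$ over subsets $\M\subset\M_0$ take uncountably many values, so one of them lies outside $\mathbb Q\alpha+\mathbb Q$. The points $\beta_i=i\gamma$ are then on distinct orbits, and $D$ is admissible by Lemma \ref{l:dig}.

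Let $\alpha$ be of bounded type. If $(s_i)$ is separating, apply Proposition \ref{p:ex}. If not, there are $i\ne j$ that lie in the same block of every partition into balanced sets. Suppose that $D$ is admissible. Corollary \ref{c:bt} gives $\|q_n(\beta_i-\beta_j)\|\to0$. By Lemma \ref{l:lin}, $\beta_i-\beta_j=\kappa_n\alpha+o(\theta_n)$ with $\kappa_n=o(q_n)$. For large $n$ we get $|\kappa_{n+1}-\kappa_n|<q_n$ and $\|(\kappa_{n+1}-\kappa_n)\alpha\|<\theta_{n-1}$, so $\kappa_{n+1}=\kappa_n$. Hence $\beta_i-\beta_j\in\Z\alpha$, a contradiction.

Finally, if $k\le3$ and $\sum s_i=0$, then no proper nonempty subset is balanced, so $(s_i)$ is not separating. \qed

\medskip
\emph{Proof of Corollary \ref{c:ae}.} We may assume that $\sum s_i=0$, so that $k\ge2$. If $D$ is admissible, then $e_n\to0$. By Lemma \ref{l:saw}(iii), the distance from $\sum_is_i\{q_n(\beta_k-\beta_i)\}$ to the finite set $-F$ then tends to $0$. For each $n$, the set of $\beta_1$ for which this distance is less than $\delta$ has measure at most $2\delta\operatorname{card}(F)/|s_1|$. By Fatou's lemma, the set of $\beta_1$ for which $D$ is admissible is null. \qed

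\begin{thebibliography}{99}
\bibitem{A} A. Adouani, \emph{Conjugation between circle maps with several break points}, Ergodic Theory Dynam. Systems 36 (2016).
\bibitem{AM} A. Adouani and H. Marzougui, \emph{Nonrigidity for circle homeomorphisms with several break points}, arXiv:1512.03327.
\bibitem{ADN} H. Akhadkulov, A. Dzhalilov and M. S. Md. Noorani, \emph{Nonrigidity of piecewise-smooth circle maps}, arXiv:1302.6691.
\bibitem{AD} A. F. Aliev and A. A. Dzhalilov, \emph{An absolute continuity criterion for PL circle maps with breaks}, arXiv:2612.38373.
\bibitem{BT} P. Berk and F. Trujillo, \emph{Rigidity for piece-wise smooth circle maps and certain GIETs}, arXiv:2210.14886.
\bibitem{CM} J.-P. Conze and J. Marco, \emph{Remarks on step cocycles over rotations, centralizers and coboundaries}, arXiv:1302.3075.
\bibitem{CP} J.-P. Conze and A. Piekniewska, \emph{On multiple ergodicity of affine cocycles over irrational rotations}, arXiv:1209.3798.
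\bibitem{CS} K. Cunha and D. Smania, \emph{Rigidity for piecewise smooth homeomorphisms on the circle}, Adv. Math. 250 (2014).
\bibitem{DY} R. Douady and J.-C. Yoccoz, \emph{Nombre de rotation des diff\'eomorphismes du cercle et mesures automorphes}, Regul. Chaotic Dyn. 4 (1999).
\bibitem{DAT} A. Dzhalilov, H. Akin and S. Temir, \emph{Conjugations between circle maps with a single break point}, J. Math. Anal. Appl. 366 (2010).
\bibitem{DMS} A. Dzhalilov, D. Mayer and U. Safarov, \emph{Conjugacies between $P$-homeomorphisms with several breaks}, arXiv:1408.5732.
\bibitem{GGY} N. Goncharuk, I. Gorbovickis and M. Yampolsky, \emph{Hyperbolicity of renormalization for maps with multiple breaks}, arXiv:2609.14848.
\bibitem{GP} M. Guenais and F. Parreau, \emph{Valeurs propres de transformations li\'ees aux rotations irrationnelles et aux fonctions en escalier}, arXiv:math/0605250.
\bibitem{H} M. R. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES 49 (1979).
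\bibitem{T} A. Teplinsky, \emph{A circle diffeomorphism with breaks that is smoothly linearizable}, arXiv:1506.06617.
\end{thebibliography}
\end{document}
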